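\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}
\def\fL{\mathfrak L}
\def\fh{\mathfrak h}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\fu{\mathfrak u}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\fz{\mathfrak z}
\def\fg{\mathfrak g}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\ep{\varepsilon}
\def\Ind{\operatorname{Ind}}
\def\Loop{\operatorname{Loop}}
\def\Hom{\operatorname{Hom}}

\begin{document}
\title{The structure of finite weight modules over affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 17B10, 17B65, 17B67.}
\thanks{Key Words: Finite Weight Modules; Affine Lie Superalgebras; Loop Modules; Linkage.}

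\begin{abstract}
We prove a structure theorem for all finite weight modules, of any length and any level, over twisted and untwisted affine Lie superalgebras. Up to trivial modules, such a module is canonically the direct sum of a restricted module, a corestricted module and a quotient of a sum of loop modules. The first two parts are built from modules induced from finite dimensional Levi subalgebras, and they decompose according to infinitesimal characters. The third part decomposes according to spectral characters.
\end{abstract}
\maketitle

\section{Introduction}
We begin with the terminology. Let $\fL$ be a complex affine Lie superalgebra, twisted or untwisted, with standard Cartan subalgebra $\fh$ and root system $R$. Affine Lie algebras are allowed. We write $c$ for the canonical central element, $d$ for the degree derivation and $\delta$ for the imaginary root with $\delta(d)=1$, and we put $\fL'=[\fL,\fL]$.

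A \emph{finite weight module} is a module $M=\bigoplus_{\lambda\in\fh^*}M^\lambda$ with finite dimensional weight spaces. If $c$ acts by a scalar, this scalar is the \emph{level}. We call $M$
\begin{itemize}
\item \emph{trivial} if $\fL'M=0$;
\item \emph{restricted} (resp. \emph{corestricted}) if each vector is killed by $\fL^\gamma$ for all roots $\gamma$ with $\gamma(d)\gg0$ (resp. $\gamma(d)\ll0$);
\item \emph{$\delta$-bounded} if $\sup_{k\in\Z}\dim M^{\lambda+k\delta}<\infty$ for each $\lambda$.
\end{itemize}
The largest trivial submodule of $M$ is denoted by $M^{\fL'}$.

There are two standard constructions. A real functional $\zeta$ on the root lattice with $\zeta(\delta)=1$ gives a decomposition $\fL=\fn_\zeta^-\oplus\fl_\zeta\oplus\fn_\zeta$ according to its sign on the roots, and $\fl_\zeta$ is finite dimensional. For an $\fl_\zeta$-module $N$, put
\[\Delta_\zeta(N)=U(\fL)\otimes_{U(\fl_\zeta\oplus\fn_\zeta)}N .\]
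This module is restricted. If $N$ is an irreducible weight module, it has a unique irreducible quotient $\Ind_\zeta(N)$.

For the second construction, put $\dot\fh=\ker\delta$ and $\dot\fL=\fL'+\dot\fh$, so that $\fL=\dot\fL\oplus\C d$. Let $V$ be an $\dot\fL$-module which is a finite weight module with respect to $\dot\fh$, and let $a\in\C$. The \emph{loop module} $\Loop_a(V)=V\otimes u^a\C[u^{\pm1}]$ is defined by
\[d(v\otimes u^s)=s\,v\otimes u^s,\qquad y(v\otimes u^s)=yv\otimes u^{s+j}\quad(y\in\dot\fL,\ [d,y]=jy).\]
It is $\delta$-bounded.

The program begun in \cite{Y1} for the twisted superalgebras asks for a description of the irreducible finite weight modules. We show that these two constructions control \emph{all} finite weight modules. Let $M$ be any such module, not necessarily of finite length or finitely generated. Our main result, Theorem~\ref{main}, says the following.
\begin{itemize}
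\item There are canonical submodules $M^+$, $M^-$, $M^0$, respectively restricted, corestricted and $\delta$-bounded, with
\[\fL'M=M^++M^-+M^0,\]
and this sum is direct modulo $M^{\fL'}$. At nonzero level, $M=M^+\oplus M^-$.
\item $M^0$ is a quotient of a direct sum of loop modules. It is a direct sum of submodules each having a single spectral character.
\item $M^+$ is filtered by quotients of modules $\Delta_\zeta(N)$, with $\zeta$ varying. It is a direct sum of submodules each having a single infinitesimal character, an invariant which does not depend on $\zeta$. The same holds for $M^-$ with $\delta$ replaced by $-\delta$.
\end{itemize}
Trivial modules really can glue the three parts together; see Remark~\ref{sharp}. We do not claim that the summands determined by the characters are indecomposable.

The splitting comes from commutative algebra. Two commuting imaginary root vectors of the same sign generate a polynomial ring, and the torsion of $M$ over this ring turns out to be an $\fL$-submodule. Applying this to $M$ and to its dual gives the three parts. No classification of irreducible modules is used, and there is no case analysis on the type of $\fL$.

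Section 2 discusses earlier work. Section 3 constructs the splitting. Sections 4 and 5 treat $\delta$-bounded and restricted modules respectively. Section 6 contains the main theorem and its consequences. The appendix records what we need about the algebras.

\section{Review of the literature}
Irreducible finite weight modules over reductive Lie algebras were classified by Fernando \cite{F} and Mathieu \cite{Ma}. For finite dimensional Lie superalgebras, the reduction to cuspidal modules is due to Dimitrov, Mathieu and Penkov \cite{DMP}.

For affine Lie algebras, the irreducible integrable modules were found by Chari and Pressley \cite{C,CP}, and the irreducible modules of nonzero level by Futorny and Tsylke \cite{FT}. All levels are treated by Dimitrov and Grantcharov \cite{DG} and by Huang and Luo \cite{HL}. The last paper shows that a nontrivial irreducible module is either a component of a loop module or has at least linear growth along some ray parallel to $\delta$.

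For affine Lie superalgebras, Eswara Rao and Futorny \cite{EF} studied nonzero level in the untwisted case. In the twisted case, Yousofzadeh reduced hybrid modules to finite dimensional Levi subalgebras \cite{Y1}, and went on to tight and quasi-integrable modules \cite{Y2,Y3}. Irreducible modules with uniformly bounded multiplicities are studied in \cite{CFR,Y4}.

For modules which are not irreducible, the known results concern special classes. Deodhar, Gabber and Kac \cite{DGK} decomposed the category $\mathcal O$ of a fixed Borel subalgebra; see \cite{G2} for superalgebras. Chari and Greenstein \cite{CG} decomposed integrable modules of level zero, using the spectral characters of \cite{CM}. Blocks of weight modules for the admissible level vertex algebras of $\mathfrak{sl}_2$ are described in \cite{ACK}. Indecomposable modules over the Virasoro algebra are studied in \cite{MP}. To our knowledge, the three-part splitting of arbitrary finite weight modules is new even for $A_1^{(1)}$.

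Yakimov \cite{Ya} obtained block decompositions for positive energy modules over affine Lie algebras. Campbell and Dhillon \cite[\S8]{CD} proved a linkage principle beyond category $\mathcal O$ by categorical methods. For Lie algebras at noncritical level, Theorem~\ref{blocks} overlaps with these results. Our proof is different and covers superalgebras at every level.

Several of our tools have earlier sources. Lemma~\ref{rankone} uses the dichotomy between injective and locally nilpotent root vectors, as in \cite{F,DG,Y1}; two of its steps appear in \cite[Lemmas 3.5 and 3.8]{HL}. The construction in Theorem~\ref{loop} is modelled on the cover of Billig and Futorny \cite{BF}. The argument of Lemma~\ref{ideal} is standard; see \cite{E}. Proposition~\ref{prim} adapts the optimal points of Moy and Prasad \cite{MoP}; see also \cite{CK}.

\section{Torsion in weight modules}
Modules are $\Z_2$-graded, and weight vectors are taken homogeneous. We use the following description of $\fL$; see the appendix. The ideal $\fL'$ is perfect and $\fL=\fL'+\fh$. There is a central subspace $\fz\subseteq\fh\cap\fL'$, containing $c$, such that $\bar\fL=\fL'/\fz$ is the loop superalgebra of a finite dimensional simple Lie superalgebra $\fg$ with respect to an automorphism of order $r$.

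Thus $\bar\fL$ is a Lie superalgebra over $A=\C[t^{\pm r}]$, free of finite rank, and multiplication by $t^r$ raises weights by $\ep:=r\delta$. Each root is $\gamma=\dot\gamma+\gamma(d)\delta$, where $\gamma(d)\in\Z$ and $\dot\gamma$ lies in a finite set $\dot R$.

Fix an even real root $\alpha$ and an $\mathfrak{sl}_2$-triple $e\in\fL^\alpha$, $f\in\fL^{-\alpha}$, $h=[e,f]$. Call $x\in\fL^\gamma$ \emph{charged} if its \emph{charge} $b=\gamma(h)$ is nonzero. If $x$ is charged and $n\in\Z$, or if $x=h$ and $n\ne0$, let $x_n\in\fL'$ be the unique weight vector lifting $t^{rn}\bar x$. Since $\fz$ has weight zero, for $x$ of charge $b$ we have
\begin{equation}\label{comm}
[h_m,x_n]=b\,x_{m+n},\qquad [h_m,h_n]=0\quad(m+n\ne0).
\end{equation}
Also $[e_n,f_{-n}]=h+nc'$ for some $c'\in\C c$.

The charged vectors and the brackets of pairs with opposite charges span an ideal $J$. The analogous ideal of $\fg$ is nonzero, so it equals $\fg$. Hence $J+\fz=\fL'$, and perfectness gives
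\begin{equation}\label{span}
J=\fL'.
\end{equation}
In particular, finitely many charged vectors generate $\fL'$. Indeed, we may take generators over $A$ of the charged part, together with charged vectors whose brackets produce $h_{\pm1}$.

Perfectness also gives $\fL'\fL'M=\fL'M$ and $(M/M^{\fL'})^{\fL'}=0$ for every module $M$.

\begin{deft}
A \emph{string} of a weight module $M$ is a subspace $\bigoplus_{k\in\Z}M^{\lambda+k\ep}$. We call $M$ \emph{upper} (resp. \emph{lower}) \emph{truncated} if, for every $\lambda$, we have $M^{\lambda+k\ep}=0$ for $k\gg0$ (resp. $k\ll0$). Put
\[P^\pm=\C[h_{\pm1},h_{\pm2}]\subseteq S^\pm=\C[h_{\pm1},h_{\pm2},h_{\pm3},\dots],\qquad\deg h_{\pm m}=m,\]
and let $\tau^\pm M$ be the torsion submodule of $M$ over $P^\pm$.
\end{deft}

An upper truncated module is restricted. Strings are graded $P^\pm$-modules, so $\tau^\pm M$ is spanned by weight vectors, each killed by a nonzero homogeneous polynomial. Every statement below has a mirror image, obtained by replacing $t$ with $t^{-1}$, and we use both.

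Let $x$ have charge $b\neq0$, and let $0\ne p\in S^-$ be homogeneous of degree $m$. Write
\[p(h_{-1}-bz,\,h_{-2}-bz^2,\dots)=\sum_{i=0}^kp_iz^i,\qquad p_k\ne0.\]
Then $p_i$ is homogeneous of degree $m-i$, and \eqref{comm} gives
\begin{equation}\label{shift}
x_{n+k}\,p=p_k\,x_n+\sum_{i<k}p_i\,x_{n+k-i}.
\end{equation}
If $m>0$, then $k>0$. Otherwise $p$ would be invariant under translation by the vectors $(bz,\dots,bz^m)$, and hence by their linear span $\C^m$.

\begin{lem}\label{free}
Let $M$ be a restricted weight module.
\begin{itemize}
\item[(i)] If $M^{\fL'}=0$, then $M$ is torsion free over $S^-$.
\item[(ii)] If $\tau^-M=M$, then $M$ is trivial.
\end{itemize}
\end{lem}
\begin{proof}
(i) Suppose not. Choose a homogeneous $p\ne0$ of least degree which kills some nonzero weight vector $v$. Then $\deg p>0$. By \eqref{span}, some charged $x$ does not kill $v$. Let $n$ be maximal with $x_nv\neq0$. By \eqref{shift}, $p_kx_nv=0$. Since $\deg p_k<\deg p$, this is a contradiction.

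(ii) Apply (i) to $M/M^{\fL'}$.
\end{proof}

\begin{lem}\label{sub}
If $M$ is a finite weight module, then $\tau^-M$ is an $\fL$-submodule and $M/\tau^-M$ is upper truncated.
\end{lem}
\begin{proof}
The space $\bar M=M/\tau^-M$ is a torsion free $P^-$-module, graded by weights. If $\bar M^{\lambda+j\ep}\neq0$ with $j\ge0$, then $\dim\bar M^\lambda\ge\lfloor j/2\rfloor+1$. So $\bar M^{\lambda+j\ep}=0$ for $j\gg0$.

Let a weight vector $v$ be killed by a homogeneous $0\ne p\in P^-$, and let $x$ be charged. The image of $x_nv$ in $\bar M$ vanishes for $n\gg0$. If some image is nonzero, take the largest such $n$. By \eqref{shift}, the nonzero element $p_k\in P^-$ kills this image, which is impossible. So charged vectors preserve $\tau^-M$, and \eqref{span} finishes the proof.
\end{proof}

For a finite weight module $M$, let $M^\vee=\bigoplus_\lambda(M^\lambda)^*$ carry the contragredient action. Duality exchanges upper and lower truncation. Define
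\begin{equation}\label{parts}
M^\pm=\{v\in M\mid\langle\tau^\pm(M^\vee),v\rangle=0\},\qquad M^0=\fL'(\tau^+M\cap\tau^-M).
\end{equation}
These are submodules, and they are functorial in $M$.

\begin{Pro}\label{split}
The module $M^+$ is upper truncated and $M^-$ is lower truncated. We have $\fL'M^i=M^i$ for $i\in\{+,-,0\}$. Moreover, $\fL'M=M^++M^-+M^0$, and this sum is direct modulo $M^{\fL'}$.
\end{Pro}
\begin{proof}
The module $(M^+)^\vee=M^\vee/\tau^+(M^\vee)$ is lower truncated by Lemma~\ref{sub}. Being torsion free, it has no nonzero trivial submodule. So $M^+$ is upper truncated and $\fL'M^+=M^+$. In particular $M^+\subseteq\tau^+M$. The mirror statements hold for $M^-$, and $\fL'M^0=M^0$ by perfectness.

\smallskip\noindent\textbf{Claim 1.} \emph{$M^+\cap\tau^-M$ is trivial.} This follows from Lemma~\ref{free}(ii).

\smallskip\noindent\textbf{Claim 2.} \emph{$\fL'M\subseteq M^++\tau^-M$.} The dual of $M/(M^++\tau^-M)$ embeds in $(M/\tau^-M)^\vee$, so it is lower truncated. It also embeds in $(M/M^+)^\vee=\tau^+(M^\vee)$. By the mirror image of Lemma~\ref{free}(ii), it is trivial.

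\smallskip
Put $N=\tau^+M\cap\tau^-M$. Since $M^-\subseteq\tau^-M$, the mirror image of Claim 2 gives
\[\fL'\tau^-M\subseteq\tau^-M\cap(M^-+\tau^+M)=M^-+N.\]
Therefore $\fL'M=\fL'\fL'\fL'M\subseteq M^++M^-+M^0$. The opposite inclusion holds because $\fL'M^i=M^i$.

Finally, suppose that $v^++v^-+v^0\in M^{\fL'}$ with $v^i\in M^i$. As $M^-$, $M^0$ and $M^{\fL'}$ lie in $\tau^-M$, Claim 1 gives $v^+\in M^{\fL'}$. Likewise $v^-\in M^{\fL'}$, and hence $v^0\in M^{\fL'}$.
\end{proof}

\begin{rem}\label{local}
Let $M$ be a finite weight module over a subalgebra containing $\fh$, and let $F$ be a finite set of weights. Then $M$ has a finite filtration in which each factor is irreducible or has no weight in $F$. To see this, take a cyclic submodule generated by a nonzero vector with weight in $F$, choose a maximal submodule of it, and use induction on $\sum_{\mu\in F}\dim M^\mu$. We call such a filtration a \emph{local composition series}. Any prescribed irreducible subquotient can be made one of its factors.
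\end{rem}

\section{Modules bounded along $\delta$}

\begin{lem}\label{rankone}
Let $N$ be a finite weight module with $\tau^+N=\tau^-N=N$. Then
\begin{equation}\label{ineq}
\dim N^{\lambda+j\ep}\le\dim N^{\lambda+\alpha}+\dim N^{\lambda-\alpha}\qquad(j\in\Z,\ \lambda(h)\ne0),
\end{equation}
and $\fL'N$ is $\delta$-bounded.
\end{lem}
\begin{proof}
Let $\fs$ be the subalgebra spanned by $\fh$ and all $e_n,f_n,h_n$. By Remark~\ref{local}, it suffices to prove \eqref{ineq} for an irreducible $\fs$-subquotient $E$ of $N$.

The proof of Lemma~\ref{free} applies to $\fs$, since $[\fs,\fs]$ is perfect and is generated by the $e_n$ and $f_n$. So if $E$ is upper or lower truncated, then $hE=0$ and the left side of \eqref{ineq} vanishes. Assume that $E$ is neither.

Each $e_n$ and $f_n$ is ad-nilpotent, so it acts on $E$ injectively or locally nilpotently. Let $y$ be a locally nilpotent one, with weight $\beta$ and $\mathfrak{sl}_2$-triple $(y,y_-,\beta^\vee)$. Then, for every $\lambda$,
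\begin{equation}\label{ray}
E^{\lambda+k\beta}=0\qquad(k\gg0).
\end{equation}
Otherwise there are vectors $0\ne w\in E^{\lambda+k\beta}$ with $yw=0$ and $k$ arbitrarily large. For large $k$ we get $y^ky_-^kw=k!\prod_{i=1}^k(\lambda(\beta^\vee)+k+i)\,w\neq0$, whereas $y^kE^\lambda=0$.

\smallskip\noindent\textbf{Case 1.} \emph{One of the families $(e_n)$, $(f_n)$ contains operators of both kinds.} Call it $(y_n)$, with weights $\beta+n\ep$. For some $n$ and some sign, $y_n$ is injective and $y_{n\pm1}$ is locally nilpotent. Now $y_n^k$ embeds $E^{\lambda\pm k\ep}$ in $E^{\lambda+k(\beta+(n\pm1)\ep)}$. By \eqref{ray}, $E$ is truncated, contrary to our assumption.

\smallskip\noindent\textbf{Case 2.} \emph{All $e_n$, or all $f_n$, are injective.} Then $e_{-j}$ or $f_{-j}$ gives \eqref{ineq}.

\smallskip\noindent\textbf{Case 3.} \emph{All $e_n$ and $f_n$ are locally nilpotent.} Then $c'$ acts by an integer $\kappa$, and $h$ has integer eigenvalues. On $E^\mu$, the operator $e_n$ is injective if $\mu(h)+n\kappa<0$, and $f_{-n}$ is injective if $\mu(h)+n\kappa>0$. If $\kappa=0$, this gives \eqref{ineq}.

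Suppose that $\kappa>0$. Given a weight $\lambda$ of $E$, choose $s\ge1$ with $E^{\lambda+s\alpha}=0$. For $j\gg0$, write $-j=n_1+\dots+n_s$ with $\lambda(h)+2s+n_i\kappa<0$ for all $i$. Then $e_{n_1}\cdots e_{n_s}$ embeds $E^{\lambda+j\ep}$ in $E^{\lambda+s\alpha}=0$. So $E$ is upper truncated, a contradiction. The case $\kappa<0$ is symmetric.

\smallskip
Thus every string of $N$ on which $h$ is nonzero has bounded multiplicities. Let $x^1,\dots,x^m$ be charged generators of $\fL'$, with weights $\gamma_i$. Then $(\fL'N)^{\lambda+j\ep}=\sum_ix^iN^{\lambda-\gamma_i+j\ep}$. If $\lambda(h)=0$, then $(\lambda-\gamma_i)(h)\neq0$. So the remaining strings of $\fL'N$ are bounded too.
\end{proof}

\begin{lem}\label{rank}
Let $P=\C[a_1,a_2]$ with $\deg a_i=i$. Let $X,Y$ be $\Z$-graded $P$-modules whose components have dimension at most $D$. Suppose that a bilinear form $B:X\times Y\to\C$ satisfies
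\[B(a_iv,w)+B(v,a_iw)=bB(v,w)\qquad(i=1,2)\]
with $b\ne0$. Then $B$ has finite rank.
\end{lem}
\begin{proof}
Put $q^*=q(b-a_1,b-a_2)$ for $q\in P$, so that $B(v,qw)=B(q^*v,w)$. We must show that the $P$-module $W=X/\{v\mid B(v,Y)=0\}$ is finite dimensional.

The irreducible factors of a nonzero homogeneous polynomial have the form $a_1$ or $a_2-sa_1^2$, and their images under $*$ are not homogeneous. So $p$ and $q^*$ have no common factor when $p,q$ are nonzero and homogeneous. By B\'ezout's theorem,
\begin{equation}\label{bez}
\dim P/(p,q^*)\le\deg p\cdot\deg q.
\end{equation}

\smallskip\noindent\textbf{Claim 1.} \emph{If $g\in\C[a_1]$ and $g(0)\neq0$, then $W/gW$ is finite dimensional. So is the kernel of any $a_1^k$ on $W$.}

Modulo $gX$, a vector of degree $j$ is a sum of vectors of degrees $j+1,\dots,j+\deg g$. Hence any finite set of vectors can be moved into $\deg g$ consecutive degrees, and $\dim X/gX\le D\deg g$. The same holds for $Y$. The kernel of $a_1^k$ on $W$ embeds in the dual of $Y/(b-a_1)^kY$.

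\smallskip
Let $X_t$ and $Y_t$ consist of the vectors killed by a power of $a_1$. The degree zero part of $X[a_1^{-1}]$ has dimension at most $D$. Applying the Cayley--Hamilton theorem to $a_2a_1^{-2}$, we get a homogeneous $p\ne0$ with $pX\subseteq X_t$. Likewise $qY\subseteq Y_t$ for a homogeneous $q\ne0$.

\smallskip\noindent\textbf{Claim 2.} \emph{$pW$ and $q^*W$ are finite dimensional.}

Powers of $a_1$ and of $b-a_1$ are comaximal, so $B(X_t,Y_t)=0$. Let $v\in X_t$ be homogeneous, with image $\bar v\in W$. Then $q^*\bar v=0$. The degree $2D$ part of $P$ has dimension $D+1$, so a nonzero element of it kills $v$. By \eqref{bez}, $\dim P\bar v\le k:=2D\deg q$, whence $a_1^k\bar v=0$. By Claim 1, the image of $X_t$ in $W$ is finite dimensional, and it contains $pW$.

Exchanging $X$ and $Y$, we find that $(v,w)\mapsto B(v,qw)$ has finite rank. So $q^*W$ is finite dimensional.

\smallskip
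By \eqref{bez}, the ideal $(p,q^*)$ contains a nonzero element of $\C[a_1]$. Claim 2 then shows that $W$ is killed by some $a_1^kg$ with $g\in\C[a_1]$ and $g(0)\ne0$. By Claim 1, both $gW$ and $W/gW$ are finite dimensional.
\end{proof}

\begin{Thm}\label{loop}
Let $M$ be a $\delta$-bounded finite weight module. Then $\fz M=0$, and $\fL'M$ is a quotient of a direct sum of loop modules. One loop module suffices if the eigenvalues of $d$ lie in a single coset $a+\Z$.
\end{Thm}
\begin{proof}
The module $M$ is a direct sum over such cosets, so we assume that there is only one. Put $\widehat M=\prod_\lambda M^\lambda$, which is an $\fL$-module. For charged $x$, define
\[x(1):M\to\widehat M,\qquad x(1)v=\sum_{n\in\Z}x_nv.\]
Call a linear map $M\to\widehat M$ \emph{small} if it sends each string to a finite dimensional space. The supercommutator of a small map with a weight vector of $\fL$ is small.

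By \eqref{comm}, the form $\langle w,x(1)v\rangle$, on a string of $M$ and the matching string of $M^\vee$, satisfies the hypothesis of Lemma~\ref{rank}. Here $a_i=h_i$, and the constant is minus the charge of $x$. So $x(1)$ is small.

Let $z\in\fz$. By \eqref{span}, $z=\sum_i[y^i,x^i]$ with $y^i,x^i$ charged of opposite weights. For $n\ne0$, the element $\sum_i[y^i,x^i_n]$ lies in $\fz$ and has weight $n\ep$, so it is zero. Thus $z$ acts as $\sum_i[y^i,x^i(1)]$, and the submodule $zM$ has finite dimensional strings. It is trivial by Lemma~\ref{free}(ii). Hence $z^2M=0$, and so $zM=0$ because $z$ acts diagonally.

Now $\bar\fL$ acts on $M$, and we can put $x(1)=\sum_nt^{rn}x$ for every weight vector $x\in\bar\fL$. For weight vectors $y\in\dot\fL$ we have
\[[y,x(1)]=[y,x](1).\]
By \eqref{span}, every $x(1)$ is small. The same formula shows that the span $V$ of all $x(1)v$ is an $\dot\fL$-submodule of $\widehat M$.

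Each $\dot\fh$-weight space of $M$ is a sum of $r$ strings. Since $(t^rx)(1)=x(1)$, finitely many $x$ suffice to span $V$. So $V$ is a finite weight module with respect to $\dot\fh$.

Send $w\otimes u^s$ to the component of $w$ on which $d$ acts by $s$. This is an $\fL$-homomorphism $\Loop_a(V)\to M$, and its image is $\fL'M$.
\end{proof}

Applied to $\Loop_0(V)$, the theorem shows that $\fz$ kills every finite weight $\dot\fL$-module $V$. These modules come locally from finite dimensional superalgebras.

\begin{lem}\label{ideal}
A finitely generated finite weight $\dot\fL$-module $V$ is killed by $I\bar\fL$ for some nonzero ideal $I\subseteq A$.
\end{lem}
\begin{proof}
For charged $x$ and a weight $\mu$, the space $\{p\in A\mid(px)V^\mu=0\}$ has finite codimension. It is an ideal by \eqref{comm}, since the $h_m$ preserve $V^\mu$. By \eqref{span}, $\bar\fL$ is spanned over $A$ by finitely many charged vectors $x$ and brackets $[y,x]$ of charged vectors, and $p[y,x]=[y,px]$. So a finite intersection $I$ of the above ideals has the property that $I\bar\fL$ kills the generators of $V$. As $I\bar\fL$ is an ideal of $\dot\fL/\fz$, it kills $V$.
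\end{proof}

Consider the abelian subalgebra $\ft=((\fh\cap\fL')/\fz)\otimes A$ of $\bar\fL$. Let $\Gamma\subseteq\ft^*$ be the group generated by the functionals $k\otimes t^{rn}\mapsto\gamma(k)s^n$, with $\gamma\in R$ and $s\in\C^\times$. The group $\C^\times$ acts on $\ft^*/\Gamma$ by rescaling $t^r$. A \emph{spectral character} is an orbit $\Omega$ of this action.

The \emph{$\ft$-support} of a module is the set of $\varphi\in\ft^*$ whose maximal ideal in $U(\ft)$ contains the annihilator of some vector. It is nonempty for a nonzero module, since $U(\ft)$ has countable dimension. A module \emph{has spectral character $\Omega$} if its $\ft$-support maps into $\Omega$.

\begin{Pro}\label{spectral}
A $\delta$-bounded finite weight module $M$ with $\fL'M=M$ is a direct sum $\bigoplus_\Omega M_\Omega$, where $M_\Omega$ has spectral character $\Omega$.
\end{Pro}
\begin{proof}
Supports can only shrink on passing to subquotients. So a sum of submodules with distinct spectral characters is direct, and by Theorem~\ref{loop} it suffices to decompose $\Loop_a(V)$.

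The generalized eigenvalues of $\ft$ on $\bar\fL/I\bar\fL$ lie in $\Gamma$. By Lemma~\ref{ideal}, $V$ is therefore a direct sum of submodules whose generalized $\ft$-eigenvalues lie in one coset of $\Gamma$.

Over $U(\ft)$, the loop module is a direct sum of finite extensions of modules $\C[u^{\pm r}]$ on which $k\otimes t^{rn}$ acts by $\varphi(k\otimes t^{rn})u^{rn}$. Here $\varphi$ is an eigenvalue of $\ft$ on $V$. By Lemma~\ref{ideal}, each sequence $n\mapsto\varphi(k\otimes t^{rn})$ satisfies a linear recurrence on all of $\Z$. So either it vanishes identically, or it has nonzero terms with $n>0$ and with $n<0$. The image of $U(\ft)$ in $\C[u^{\pm r}]$ is thus $\C$ or a Laurent polynomial ring, and the support is exactly the orbit of $\varphi$.
\end{proof}

\section{Restricted modules}
Let $\mathcal A$ be the real affine space of additive maps $\zeta:\Z\dot R\oplus\Z\delta\to\mathbb R$ with $\zeta(\delta)=1$. For $\zeta\in\mathcal A$, only finitely many roots have $|\zeta(\gamma)|$ below a given bound.

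Let $M$ be a restricted finite weight module. By Lemma~\ref{free}(ii), $M^-$ and $M^0$ are trivial, and hence zero. So $\fL'M=M^+$. If $M$ is finitely generated, then $M/\fL'M$ is finite dimensional, and $M$ is upper truncated. Thus \emph{every restricted finite weight module is a union of upper truncated submodules}.

\begin{Pro}\label{prim}
A nonzero upper truncated weight module $M$ has $M^{\fn_\zeta}\neq0$ for some $\zeta\in\mathcal A$.
\end{Pro}
\begin{proof}
For a nonzero weight vector $v$, put $F_v=\{\gamma\in R\mid\fL^\gamma v\ne0\}$ and
\[s(v)=\min\{s\ge0\mid\text{some }\zeta\in\mathcal A\text{ satisfies }\zeta\le s\text{ on }F_v\}.\]
For each $\dot\gamma$, only the root of $F_v$ with the largest $\gamma(d)$ matters. So this is a finite linear program. In a basis of $\Z\dot R$, its rows come from a fixed finite set of integer vectors, and its constants are integers. Hence the minimum exists and, by Cramer's rule, lies in $D^{-1}\Z$ for some $D$ independent of $v$.

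Choose $v$ with $s=s(v)$ minimal, and a corresponding $\zeta$. We must show that $s=0$. Suppose that $s>0$. Let $W\neq0$ be the space of vectors killed by all $\fL^\gamma$ with $\zeta(\gamma)>s$. Choose a basis of root vectors $x^i\in\fL^{\gamma_i}$ of $\bigoplus_{\zeta(\gamma)=s}\fL^\gamma$. These vectors preserve $W$ and supercommute on it.

Take a nonzero weight vector $w\in W$ killed by as many $x^i$ as possible, and let $I$ index the remaining ones. No monomial in the $x^i$ with $i\in I$ kills $w$. Indeed, a shortest such monomial would produce a nonzero vector killed by one more $x^i$.

A nontrivial relation $\sum_{i\in I}m_i\dot\gamma_i=0$ with $m_i\in\Z^{\ge0}$ would give a monomial whose weight is a positive multiple of $\delta$. Its powers would contradict upper truncation. By Gordan's theorem of the alternative, there is then an additive $\theta$ with $\theta(\delta)=0$ and $\theta(\gamma_i)<0$ for all $i\in I$.

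The function $\theta$ is bounded on $R$, and $\zeta(R)$ is discrete. So adding a small positive multiple of $\theta$ to $\zeta$ shows that $s(w)<s$, a contradiction.
\end{proof}

It follows in the usual way (see \cite[Pro.~3.3]{Y1}) that each irreducible restricted finite weight module is $\Ind_\zeta(N)$ for some $\zeta\in\mathcal A$ and some irreducible finite weight $\fl_\zeta$-module $N$. Different constituents of one module may require different $\zeta$. We therefore need an invariant which is independent of $\zeta$.

\begin{deft}
A \emph{class} is an equivalence class in $\fh^*$ for the relation generated by
\[\nu\sim\nu-s\gamma\qquad\text{whenever }\gamma\in R,\ s\in\C,\ 2(\nu,\gamma)=s(\gamma,\gamma).\]
\end{deft}
For an affine Lie algebra, a class with $(\nu,\delta)\ne0$ is a Weyl group orbit.

Say that $\zeta'$ \emph{refines} $\zeta$ if $\fn_\zeta\subseteq\fn_{\zeta'}$, and that $\eta$ is \emph{generic} if $\fl_\eta=\fh$. Every $\zeta$ has a generic refinement. Each generic $\eta$ has a Weyl vector $\rho_\eta$, normalized as in the appendix. Let $Z_\zeta$ be the centre of $U(\fl_\zeta)$. We use three known results.
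\begin{itemize}
\item[\textbf{(K)}] Let $\eta$ be generic. If $\Ind_\eta(\mu)$ is a subquotient of the Verma module $\Delta_\eta(\lambda)$, then $\mu+\rho_\eta\sim\lambda+\rho_\eta$. This is a weak form of the Kac--Kazhdan theorem \cite{KK}; see \cite{G1,G2} for superalgebras.
\item[\textbf{(H)}] Let $\eta$ be a generic refinement of $\zeta$. Let $\chi^\zeta_\nu$ be the character of $Z_\zeta$ on the Verma $\fl_\zeta$-module of highest weight $\nu-\rho_\eta$ relative to $\fl_\zeta\cap\fn_\eta$. It is independent of $\eta$, and $\chi^\zeta_\nu=\chi^\zeta_{\nu'}$ implies $\nu\sim\nu'$. This is the Harish-Chandra theorem for finite dimensional Kac--Moody superalgebras; see \cite{G1} and \cite[Ch.~13]{Mu}.
\item[\textbf{(B)}] Let $\theta$ be a central character of a reductive Lie algebra, and let $V_\theta$ be a dominant Verma module with this character. A \emph{projective $\theta$-functor} is a direct summand of a functor $E\otimes-$ on the modules killed by $\ker\theta$, where $E$ is a finite dimensional weight module. For such functors $\Phi,\Psi$, the module $\Phi V_\theta$ is projective in $\mathcal O$, and $\Hom(\Phi,\Psi)\to\Hom(\Phi V_\theta,\Psi V_\theta)$ is bijective \cite[\S3]{BG}.
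\end{itemize}

A finite weight $\fl_\zeta$-module $N$ is the direct sum of its generalized $Z_\zeta$-eigenspaces $N_\chi$.

\begin{lem}\label{transfer}
Let $G$ be a bounded complex of functors on $\fl_\zeta$-modules, each term being the tensor product with a finite dimensional weight module. Let $\chi,\chi'$ be characters of $Z_\zeta$, and fix a generic refinement of $\zeta$. Suppose that $G(N)_{\chi'}$ is acyclic for every Verma module $N$ with central character $\chi$. Then it is acyclic for every finite weight module $N$ with $N=N_\chi$.
\end{lem}
\begin{proof}
Let $\fl_0$ and $\fl_1$ be the even and odd parts of $\fl_\zeta$. The algebra $\fl_0$ is reductive. Put $I(X)=U(\fl_\zeta)\otimes_{U(\fl_0)}X$, which is naturally $\Lambda(\fl_1)\otimes X$ as an $\fl_0$-module. Consider the complex $K(X)=G(I(X)_\chi)_{\chi'}$.

Fix a central character $\theta$ of $\fl_0$. By (B), a projective $\theta$-functor has a finite dimensional endomorphism algebra. The algebra $Z_\zeta$ acts by natural endomorphisms at both steps in the definition of $K$. Hence $K$ is a well defined complex of projective $\theta$-functors.

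The module $I(V_\theta)_\chi$ has a finite filtration by Verma modules with central character $\chi$. So $K(V_\theta)$ is a bounded acyclic complex of projectives, and is contractible. By (B), the contracting homotopy is induced by one of $K$. Thus $K(X)$ is acyclic whenever $X$ has a central character. By exactness and passage to directed unions, it is acyclic for every finite weight $\fl_0$-module $X$.

Now let $N=N_\chi$. The kernel $N'$ of the surjection $I(N)_\chi\to N$ is again a finite weight module with $N'=N'_\chi$, and
\[H^q(G(N)_{\chi'})\simeq H^{q+1}(G(N')_{\chi'}).\]
Since $G$ is bounded, iteration gives the result.
\end{proof}

Taking $G$ to be the identity and $\chi'=\chi$, we see that every central character occurring in a finite weight $\fl_\zeta$-module $N$ is some $\chi^\zeta_\nu$. By (H), $N=\bigoplus_\Xi N_\Xi$, where $N_\Xi$ collects the $\chi^\zeta_\nu$ with $\nu$ in the class $\Xi$. We say that $N$ \emph{has class $\Xi$} if $N=N_\Xi$.

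Let $M$ be an upper truncated finite weight $\fL$-module. Let $C^q_\zeta(M)$ be the sum of the weight spaces of $\Hom(\Lambda^q\fn_\zeta,M)$, with exterior powers taken in the super sense. Each of these weight spaces is finite dimensional and involves only finitely many weight spaces of $M$. So the cohomology groups $H^q_\zeta(M)$ of the Chevalley--Eilenberg differential are finite weight $\fl_\zeta$-modules. A local composition series shows that
\begin{equation}\label{devis}
H^q_\zeta(M)_\Xi=0\quad\text{if this holds for all irreducible subquotients of }M.
\end{equation}
Call $M$ \emph{$\Xi$-pure at $\zeta$} if every $H^q_\zeta(M)$ has class $\Xi$.

\begin{lem}\label{walk}
Let $M$ be a quotient of $\Delta_\xi(N)$, where $\xi\in\mathcal A$ and $N$ is an irreducible finite weight $\fl_\xi$-module. If $M$ is $\Xi$-pure at $\xi$, then it is $\Xi$-pure at every point of $\mathcal A$.
\end{lem}
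\begin{proof}
Let $\zeta'$ refine $\zeta$, and put $\fu=\fl_\zeta\cap\fn_{\zeta'}$. Then $\fn_{\zeta'}=\fu\ltimes\fn_\zeta$. There is a Hochschild--Serre spectral sequence of $\fl_{\zeta'}$-modules
\begin{equation}\label{hs}
E_2^{p,q}=H^p(\fu,H^q_\zeta(M))\Longrightarrow H^{p+q}_{\zeta'}(M).
\end{equation}

\smallskip\noindent\textbf{Claim 1.} \emph{If a finite weight $\fl_\zeta$-module $W$ has class $\Xi'$, then so does $H^p(\fu,W)$.}

This is the argument of Casselman and Osborne \cite{CO}. Let $\phi:Z_\zeta\to Z_{\zeta'}$ be defined by $z-\phi(z)\in U(\fl_\zeta)\fu$. The action of $z$ on $H^p(\fu,W)$ through $W$ agrees with that of $\phi(z)$. This is clear for $p=0$. It follows for all $p$ by dimension shifting, since injective $\fl_\zeta$-modules are injective over $\fu$. Now use $\chi^{\zeta'}_\nu\circ\phi=\chi^\zeta_\nu$ and (H).

\smallskip
By \eqref{hs}, purity at $\zeta$ therefore implies purity at $\zeta'$.

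\smallskip\noindent\textbf{Claim 2.} \emph{The converse holds if $\fu\subseteq\fn_\xi$.}

Let $\Xi'\ne\Xi$, and suppose that $q$ is minimal with $W=H^q_\zeta(M)_{\Xi'}\ne0$. Fix a weight $\lambda$ of $N$. The function $\mu\mapsto\xi(\mu-\lambda)$ is bounded above on the weights of $M$. As $\xi-\zeta$ is bounded on $R$, this function is also bounded above on the weights of $C^q_\zeta(M)$. Hence $W^{\fu}\ne0$.

By Claim 1, the $\Xi'$-component of \eqref{hs} vanishes in the rows below $q$, and has $W^\fu$ in position $(0,q)$. This term survives, so $H^q_{\zeta'}(M)_{\Xi'}\ne0$. This proves the claim.

\smallskip
Finally, consider a segment in $\mathcal A$ starting at $\xi$. Only finitely many roots vanish somewhere on it. Subdivide it so that the sign of each root is constant on each open piece. A point $\zeta'$ of an open piece refines both ends of that piece. If $\zeta$ is the end farther from $\xi$, then $\fl_\zeta\cap\fn_{\zeta'}\subseteq\fn_\xi$ by linearity. So purity passes from the near end to $\zeta'$, and then to $\zeta$ by Claim 2.
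\end{proof}

\begin{Pro}\label{pure}
Let $N$ be an irreducible finite weight $\fl_\xi$-module of class $\Xi$. Then every irreducible subquotient of $\Delta_\xi(N)$ is $\Ind_\xi(N')$ with $N'$ of class $\Xi$. Moreover, $\Ind_\xi(N)$ is $\Xi$-pure at every point of $\mathcal A$.
\end{Pro}
\begin{proof}
\textbf{Claim 1.} \emph{If $\eta$ is generic and $\lambda+\rho_\eta\in\Xi$, then $\Delta_\eta(\lambda)$ is $\Xi$-pure at every point.}

The module $L=\Ind_\eta(\lambda)$ embeds in the dual Verma module $\nabla$, which has $H^q_\eta(\nabla)=0$ for $q>0$. So $H^q_\eta(L)$ is a quotient of $H^{q-1}_\eta(\nabla/L)$ for $q>0$. Up to parity, $\nabla$ has the same irreducible subquotients as $\Delta_\eta(\lambda)$. By (K), \eqref{devis} and induction on $q$, for all $\lambda\in\Xi-\rho_\eta$ at once, $H^q_\eta(L)$ has class $\Xi$. Now (K) and \eqref{devis} give purity of $\Delta_\eta(\lambda)$ at $\eta$, and Lemma~\ref{walk} applies.

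\smallskip
Grade $\Delta_\xi(N)=U(\fn^-_\xi)\otimes N$ and its cochains by \emph{depth}: $N$ has depth $0$, and an element of $\fL^\gamma$ changes depth by $-\xi(\gamma)$. Depths lie in the monoid $\Sigma$ generated by the positive values of $\xi$ on $R$. This monoid has finitely many elements below any bound.

\smallskip\noindent\textbf{Claim 2.} \emph{$\Delta_\xi(N)$ is $\Xi$-pure at $\xi$.}

The depth $s$ part of $C^\bullet_\xi(\Delta_\xi(N))$ is $(\Lambda^\bullet\fn_\xi^\vee\otimes U(\fn^-_\xi))_s\otimes N$. It is defined for all $\fl_\xi$-modules $N$, and is a complex of functors as in Lemma~\ref{transfer}. If $N$ is a Verma module, then so is $\Delta_\xi(N)$, and Claim 1 applies. Lemma~\ref{transfer} gives the claim.

\smallskip
An irreducible subquotient of $\Delta_\xi(N)$ equals $\Ind_\xi(N')$, where $N'$ is its part of least depth. We prove the following by induction on $s\in\Sigma$, for all irreducible $N$ of class $\Xi$ at once.
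\begin{itemize}
\item[(a)] Every such $N'$ of depth $s$ has class $\Xi$.
\item[(b)] The depth $s$ part of $H^\bullet_\xi(\Ind_\xi(N))$ has class $\Xi$.
\end{itemize}
Both are clear for $s=0$. Let $s>0$, and fix a class $\Xi'\ne\Xi$ and a weight $\mu$ of depth $s$. The complex $T(X)=C^\bullet_\xi(X)^\mu_{\Xi'}$ is an exact functor on the subquotients $X$ of $\Delta_\xi(N)$, and it involves finitely many weights of $X$.

Take a local composition series, for these weights, of the kernel $K$ of $\Delta_\xi(N)\to\Ind_\xi(N)$. Let $\Ind_\xi(N')$ be a factor, with $N'$ of depth $s'>0$. If $s'<s$, its complex $T$ is acyclic, by (a) for $s'$ and (b) for $s-s'$. If $s'>s$, the complex is zero. If $s'=s$, it is $(N')^\mu_{\Xi'}$ in degree zero.

So the cohomology of $T(K)$ lies in degree zero, and its dimension is the sum of the dimensions of these last spaces. But $H^0T(K)\subseteq H^0T(\Delta_\xi(N))=0$ by Claim 2. This proves (a), and shows that $T(K)$ is acyclic. Hence $T(\Ind_\xi(N))$ is acyclic, which proves (b).

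Lemma~\ref{walk} now gives purity at every point.
\end{proof}

Thus an irreducible restricted finite weight module $L$ is $\Xi$-pure everywhere for some class $\Xi$. This class is unique, because some $H^0_\xi(L)$ is nonzero. We call it the \emph{infinitesimal character} of $L$. It is the class of $N$ in every presentation $L=\Ind_\xi(N)$. For a highest weight module $\Ind_\eta(\lambda)$, it is the class of $\lambda+\rho_\eta$.

\begin{Thm}\label{blocks}
Every restricted finite weight module $M$ is uniquely a direct sum $\bigoplus_\Xi M_\Xi$, where all irreducible subquotients of $M_\Xi$ have infinitesimal character $\Xi$.
\end{Thm}
\begin{proof}
Let $M_\Xi$ be the largest submodule with this property. The sum $M'=\sum_\Xi M_\Xi$ is direct. To prove that $M'=M$, we may assume that $M$ is upper truncated.

Suppose that $M'\ne M$. By Proposition~\ref{prim}, $H^0_\xi(M/M')_\Xi\ne0$ for some $\xi$ and $\Xi$. By Proposition~\ref{pure} and \eqref{devis}, $H^1_\xi(M'/M_\Xi)_\Xi=0$. The long exact sequence therefore gives a nonzero weight vector $v\in H^0_\xi(M/M_\Xi)_\Xi$.

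The module $U(\fL)v$ is a quotient of $\Delta_\xi(N)$, where $N=U(\fl_\xi)v$ has class $\Xi$. Each weight space of $\Delta_\xi(N)$ involves finitely many weights of $N$. So, by a local composition series of $N$, each irreducible subquotient of $\Delta_\xi(N)$ occurs in $\Delta_\xi(N')$ for an irreducible subquotient $N'$ of $N$. By Proposition~\ref{pure}, it has infinitesimal character $\Xi$. This contradicts the maximality of $M_\Xi$.
\end{proof}

\section{Arbitrary finite weight modules}

\begin{Thm}\label{main}
Let $M$ be a finite weight module over an affine Lie superalgebra $\fL$, and define $M^+$, $M^-$, $M^0$ by \eqref{parts}.
\begin{itemize}
\item[(i)] Among the submodules $N$ with $\fL'N=N$, these are respectively the largest restricted, the largest corestricted and the largest $\delta$-bounded one.
\item[(ii)] We have $\fL'M=M^++M^-+M^0$, and the sum is direct modulo $M^{\fL'}$. If $M$ has no nonzero trivial submodule or quotient, then $M=M^+\oplus M^-\oplus M^0$. If $M$ has nonzero level, then $M=M^+\oplus M^-$.
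\item[(iii)] The module $M^0$ has level zero. It is a quotient of a direct sum of modules $\Loop_a(V)$, each $V$ being a finite weight module over a finite dimensional quotient of $\dot\fL$. It is a direct sum of submodules each having one spectral character.
\item[(iv)] The module $M^+$ has a well ordered ascending filtration whose factors are quotients of modules $\Delta_\zeta(N)$, with $N$ a cyclic finite weight module over the finite dimensional superalgebra $\fl_\zeta$. It is a direct sum of submodules each having one infinitesimal character. The mirror statements hold for $M^-$.
\end{itemize}
\end{Thm}
\begin{proof}
(i) The three modules have the stated properties by Proposition~\ref{split} and Lemma~\ref{rankone}. We saw in Section 5 that $N^-=N^0=0$ if $N$ is restricted. By symmetry, $N^+=N^0=0$ if $N$ is corestricted. If $N$ is $\delta$-bounded, then $\tau^\pm N=N$ by counting dimensions, and so $N^\pm=0$ by Lemma~\ref{free}(ii). In each case $\fL'N$ equals the remaining part of $N$, and maximality follows from functoriality.

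(ii) The first two assertions follow from Proposition~\ref{split}. At nonzero level, $c\in\fL'$ acts invertibly, so $\fL'M=M$ and $M^{\fL'}=0$. Also $M^0=0$ by Theorem~\ref{loop}.

(iii) Apply Theorem~\ref{loop}, write each $V$ as a sum of cyclic submodules, and use Lemma~\ref{ideal} and Proposition~\ref{spectral}.

(iv) Apply Proposition~\ref{prim} to successive quotients of $M^+$, and use Theorem~\ref{blocks}.
\end{proof}

We refer to restricted, corestricted and $\delta$-bounded as the three \emph{types}. The proof of (i) shows that a finite weight module having two types is trivial.

\begin{cor}
\begin{itemize}
\item[(i)] Let $M,N$ be finite weight modules of different types, with $\fL'M=M$ and $N^{\fL'}=0$. Then every exact sequence $0\to N\to E\to M\to0$ of weight modules splits. In particular, this holds for nontrivial irreducible modules of different types.
\item[(ii)] Let $M$ be a finite weight module with no nonzero trivial submodule or quotient. Suppose that its multiplicities on a line $\lambda+\Z\delta$ are unbounded. Then, for some $\mu$ on this line and some sign, $\dim M^{\mu\pm kr\delta}$ is at least the number of partitions of $k$, for all $k\ge0$.
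\item[(iii)] Every irreducible finite weight module is either parabolically induced from a finite dimensional Levi subalgebra, or has level zero and is a quotient of a loop module.
\end{itemize}
\end{cor}
\begin{proof}
(i) Let $E^i$ be the part of $E$ having the type of $M$. The other two parts map to zero in $M$, so $E^i$ maps onto $\fL'M=M$. The kernel $E^i\cap N$ has two types. So it is trivial, and hence zero.

(ii) The line meets the support of $M^+$ or $M^-$. Apply Lemma~\ref{free}(i) or its mirror image.

(iii) A trivial module is restricted, and any other irreducible module equals one of its three parts. Apply Proposition~\ref{prim}, its mirror image, or Theorem~\ref{loop}.
\end{proof}

Part (iii) covers the hybrid and the tight modules of \cite{Y1} together. For affine Lie algebras it is known \cite{DG,HL}. Part (ii) raises the order of growth in \cite[Thm.~1.1]{HL} at level zero from linear to that of the partition function.

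\begin{rem}\label{sharp}
The trivial modules in Theorem~\ref{main}(ii) cannot be removed. Let $\Delta^\pm$ be the Verma modules of highest weight $0$ for two opposite standard Borel subalgebras, with generators $v^\pm$. Let $M$ be the submodule of $\Delta^+\oplus\Delta^-\oplus\fL$ generated by $(v^+,v^-,d)$. A submodule of $M$ which is not contained in $\fL'M$ maps onto both $\Delta^+$ and $\Delta^-$, so it has none of the three types. Hence $M$ is not a sum of submodules of the three types.
\end{rem}

\appendix
\section{Affine Lie superalgebras}
By an affine Lie superalgebra we mean an indecomposable symmetrizable Kac--Moody superalgebra of affine type. We recall the description from \cite{L}.

Let $\fg$ be a finite dimensional simple Lie algebra or a basic classical simple Lie superalgebra, with invariant form $(\cdot,\cdot)$. Let $\sigma$ be the identity or one of the standard twisting automorphisms, with order $r$ and eigenspaces $\fg_{[j]}$, $j\in\Z/r\Z$. Then
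\[\fL=\bar\fL\oplus\C c\oplus\C d,\qquad\bar\fL=\bigoplus_{j\in\Z}\fg_{[j]}\otimes t^j,\]
where $c$ is central, $d$ acts as $t\,\partial/\partial t$, and
\[[x\otimes t^i,y\otimes t^j]=[x,y]\otimes t^{i+j}+i\delta_{i+j,0}(x,y)c.\]
Here $\fz=\C c$.

The one exception is $A(n,n)^{(1)}$. In that case $\fL'$ is the quotient of $\mathfrak{sl}(n+1|n+1)\otimes\C[t^{\pm1}]\oplus\C c$ by the span of the elements $\mathrm{Id}\otimes t^j$ with $j\neq0$. The Cartan subalgebra contains all diagonal matrices, and $\fz$ is spanned by $c$ and $\mathrm{Id}\otimes1$.

Fix a generic $\eta_0\in\mathcal A$ defining the standard positive roots. Choose $\rho$ with $2(\rho,\beta)=(\beta,\beta)$ for the standard simple roots $\beta$. For generic $\eta\in\mathcal A$, put
\[\rho_\eta=\rho-\sum_{\eta_0(\gamma)>0>\eta(\gamma)}\operatorname{sdim}(\fL^\gamma)\,\gamma.\]
The sum is finite. Reflecting repeatedly in a simple root on which $\eta$ is negative, we reach the positive system of $\eta$ after finitely many even and odd reflections. So this system has a base, $\fL$ is the contragredient superalgebra of that base, and $\rho_\eta$ is a Weyl vector for it; see \cite{S}.

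If $\eta$ refines $\zeta$, then $\fl_\zeta$ corresponds to a proper subset of this base. It is thus a product of an abelian Lie algebra and finite dimensional Kac--Moody superalgebras, that is, simple Lie algebras, basic classical Lie superalgebras not of type $A(m,m)$, and superalgebras $\mathfrak{gl}(m|m)$. The vector $\rho_\eta$ differs from the Weyl vector of $\fl_\zeta$ by a vector which is orthogonal to the roots of $\fl_\zeta$ and independent of the refinement $\eta$. This is why the usual Harish-Chandra theorem takes the form (H).

\end{document}
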